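\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\qed}{\hfill$\Box$}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\f}{\mathcal F}
\newcommand{\cW}{\mathcal W}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\De}{\Delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\vp}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\dd}{\Delta^n_i}
\newcommand{\st}{\sum_{i=1}^{[t/\De_n]}}
\newcommand{\ut}{{\underline t}}
\newcommand{\umu}{\underline{\mu}}
\newcommand{\unu}{\underline{\nu}}
\newcommand{\BU}{\overline U}
\newcommand{\tols}{\stackrel{\mathcal L-(s)}{\longrightarrow}}
\newcommand{\toucp}{\stackrel{\rm u.c.p.}{\longrightarrow}}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\hyp}[1]{\medskip\noindent{\bf Hypothesis #1: }}
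\newcommand{\step}[1]{\medskip\noindent{\it Step #1. }}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title{Power variations of It\^o semimartingales: central limit theorems
for all powers, and the exact minimax risk of truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small
\noindent{\bf Abstract.} We prove a stable central limit theorem, with an
explicit centering, for the realized $r$-th power variation of a
discontinuous It\^o semimartingale, for every $r>0$. For each $r$ we find
the largest jump activity that is admissible without further assumptions on
the jumps. Beyond it, we find the exact H\"older regularity in time that the
L\'evy measure must have. We also show that a shifted truncated variation is
asymptotically minimax, constant included, for estimating the integrated
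volatility under jumps of activity $s\in[1,2)$. The minimax risk is of order
$(\log n/n)^{1-s/2}$.

\smallskip
\noindent AMS classification: 60F17, 60G48, 62C20

\noindent Keywords: Central limit theorem, power variation, semimartingale,
jump activity, minimax risk.}

\section{Introduction}

Suppose that a semimartingale $X$ is observed at the times $i\De_n$ of a
bounded interval, with $\De_n\to0$. Many procedures which recover its
volatility $\si$ or its jumps from these data rest on the sums
\begin{equation}\label{sums}
\st|X_{i\De_n}-X_{(i-1)\De_n}|^r,
\end{equation}
or on the sum with $r=2$ from which the large increments have been removed.

The first order behavior of (\ref{sums}) is well understood. At the second
order, and for discontinuous $X$, Jacod \cite{J08} proved central limit
theorems (CLTs) with an explicit centering in three cases: $r=2$, $r>3$, and
$r<1$. The last case needs a jump activity index smaller than $1$ and tied to
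$r$. For $1\le r<2$ his centering is a sum of conditional expectations, and
for $2<r\le3$ he has no CLT. Remark 2.15 of \cite{J08} suggests that the
restrictions for $r<1$ may be unnecessary, and that a better centering may
exist for $2<r\le3$.

Our first aim is to complete this picture. We show that, for every $r>0$,
$$\De_n^{\frac{1-r\wedge2}2}\Big(\st|X_{i\De_n}-X_{(i-1)\De_n}|^r
-m_r\De_n^{\frac r2-1}\int_0^t\si_u^r\,du
-1_{\{r\ge1\}}\sum_{u\le t}|\De X_u|^r\Big)$$
converges stably in law when the jump activity is at most
\begin{equation}\label{q}
q(r)=\begin{cases}1&\text{if }0<r<2,\\ r-1&\text{if }2<r<3,\\
2&\text{if }r=2\text{ or }r\ge3.\end{cases}
\end{equation}
Here $m_r$ is the $r$-th absolute moment of the standard normal law. With a
modified centering, any activity $s\in(q(r),2]$ is allowed if the jump
coefficient is H\"older in time with index $(s-q(r))/2$. This covers
L\'evy-driven equations with arbitrary jump activity. Both exponents are
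optimal: outside this range no functional of the characteristics can
repair the centering.

Our second aim concerns the truncated variation of Mancini \cite{Ma}. For an
activity $s\ge1$ and $\De_n=1/n$, Theorem 2.11 of \cite{J08} bounds its error
by $n^{-\varpi(2-s)}$, where $\varpi<1/2$. Jacod and Reiss \cite{JR} made this
bound uniform over the semimartingales with bounded characteristics. For
$s>1$ they proved the minimax lower bound $(n\log n)^{s/2-1}$, which is
attained for L\'evy processes, and asked whether their method attains it on
the whole class. Liu \cite[Corollary 3.9]{Liu} has just answered in the
negative, by raising the lower bound to $n^{s/2-1}$. We close the remaining
gap. The minimax risk is of order $(\log n/n)^{1-s/2}$, also for $s=1$, and we
compute the constant.

Several other works are close to ours. Continuous processes are treated in
\cite{BGJPS}, and robustness to jumps in \cite{BSW}. Theorems 5.1.2, 5.3.6
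and 5.4.2 of \cite{JP} weaken some assumptions of \cite{J08}, but for
discontinuous $X$ they concern the same three ranges of powers; see the
summary in \cite[Section 3.1]{V20}. When $X$ is a L\'evy process and $r<1$,
CLTs with both of our centerings are in \cite[Theorem 2.5]{J07}. A bias due
to the jumps appears for bipower variation in \cite{V10}. Our splitting of
the jumps into an active regular part and a less active arbitrary part is
modelled on \cite{JT}, where the active part is stable-like and the test
function is a cosine. Our main tool, It\^o's formula applied to a solution of
a backward equation, is classical in weak approximation \cite{TT}.

Section \ref{sR} contains the assumptions and the results. The three sections
after it contain the proofs.

\section{Notation, assumptions and results}\label{sR}

\subsection{General notation.}

We mostly keep the notation of \cite{J08}, and refer to \cite{JS} for
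stochastic calculus. For a process $Y$ and a function $f$ we write
$$\dd Y=Y_{i\De_n}-Y_{(i-1)\De_n},\qquad Y^{(n)}_t=Y_{\De_n[t/\De_n]},\qquad
V^n(f)_t=\st f(\dd X).$$
We put $h_r(x)=|x|^r$ and $\phi_r(x)=1\wedge|x|^r$. The law
$\mathcal N(0,\si^2)$ is $\rho_\si$, and $G(f)=\int f\,dG$ for a measure $G$.
The norm of $L^s(\R,dx)$ is $\|\cdot\|_s$. The arrow $\toucp$ means
convergence in probability, locally uniformly in time, and $\tols$ means
stable convergence in law for the Skorokhod topology. Constants $K$ may vary,
but never depend on $n$. We assume $\De_n\le1$.

\subsection{The assumptions.}

Let $X$ be a real semimartingale on $(\Omega,\f,(\f_t),\PP)$, with jump
measure $\mu$ and with characteristics $(B,C,\nu)$ relative to the truncation
function $x1_{\{|x|\le1\}}$. The first three hypotheses are from \cite{J08}.

\hyp{(H)} We have $dB_t=b_t\,dt$, $dC_t=c_t\,dt$ and
$\nu(dt,dx)=dt\,F_t(dx)$, where $b_t$ and $F_t(\phi_2)$ are predictable and
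locally bounded, and $c$ is adapted and c\`adl\`ag. We set $\si=\sqrt c$.\qed

\hyp{(H$'$)} Neither $c_t$ nor $c_{t-}$ vanishes.\qed

\hyp{(K)} For a Brownian motion $W$, a Poisson measure $\umu$ on
$\R_+\times\R$ with compensator $\unu=dt\otimes dx$, and a predictable
function $\delta$,
$$X=X_0+B+\int_0^\cdot\si_t\,dW_t+(\delta1_{\{|\delta|\le1\}})\star(\umu-\unu)
+(\delta1_{\{|\delta|>1\}})\star\umu .$$
There are stopping times $\tau_k\uparrow\infty$ and functions $\ga_k$ with
$\int\phi_2(\ga_k(x))dx<\infty$ such that $|\delta(t,x)|\le\ga_k(x)$ for
$t\le\tau_k$.\qed

\medskip
For the power $r$ we always assume the following, with $q(r)$ as in (\ref{q}).

\hyp{(A-$r$)} We have (H). We have (H$'$) if $r<2$, and (K) if $r\ge2$. If
$q(r)<2$, the process $c$ is a semimartingale.\qed

\medskip
Next we describe regularity in time of the jumps. A family $G=(G_t)$ of random
measures on $\R\setminus\{0\}$ is {\em $(s,\vt)$-regular} if $G_t$ is the
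image of Lebesgue measure by $\xi_t=\xi(\omega,t,\cdot)$, restricted to
$\R\setminus\{0\}$, for an optional function $\xi$ with the following
property. There are stopping times $\tau_k\uparrow\infty$ and constants $K_k$
such that
\begin{equation}\label{reg}
\begin{array}{ll}
\|\xi_t\|_s+\|\xi_t\|_\infty\le K_k&\text{if }t<\tau_k,\\[1mm]
\E\big(\|\xi_t-\xi_u\|_s^2\,1_{\{t<\tau_k\}}\big)\le K_k(t-u)^\vt\quad
&\text{if }0\le u\le t\le u+1.
\end{array}
\end{equation}

\hyp{(G-$q$)} We have $F_t=G_t+F'_t$, where $F'_t$ is a signed measure such
that $|F'_t|(\phi_q)$ is locally bounded. Either $G=0$, or $G$ is
$(s,s-q)$-regular for some $s\in(q,2]$.\qed

\begin{rem}\label{rSDE}\rm Under (H), Hypothesis (G-2) holds with $G=0$.
Hypothesis (L-$s$) of \cite{J08} implies (K), that $c$ is a semimartingale, and
that $F_t(\phi_s)$ is locally bounded.

Now let $X$ be a component of the solution of
$d\overline X=f(\overline X_-)\,dZ$, where $f$ is $C^2$ with linear growth and
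$Z$ is any L\'evy process. Let $G$ account for the jumps of $Z$ of size at
most $1$. We can take for $\xi_t(x)$ a component of
$f(\overline X_{t-})j(x)$, with a fixed $j\in L^2\cap L^\infty$. So $G$ is
$(2,1)$-regular, $F'_t$ has bounded mass, and (G-$q$) holds for all
$q\in[1,2)$.\qed
\end{rem}

\subsection{The central limit theorems.}

The limits live on an extension of the space. Let $(T_m)$ be stopping times
with disjoint graphs which cover the jumps of $X$. Let $\Psi_m^\pm$ be
standard normal and $\kappa_m$ uniform on $(0,1)$, all independent and
independent of $\f$. For $f$ locally bounded with $f(x)=O(|x|)$ at $0$, set
\begin{equation}\label{Z}
R_m=\sqrt{\kappa_m}\,\Psi^-_m\si_{T_m-}+\sqrt{1-\kappa_m}\,\Psi^+_m\si_{T_m},
\qquad Z(f)_t=\sum_{T_m\le t}f(\De X_{T_m})R_m .
\end{equation}
Given $\f$, the process $Z(f)$ is a square-integrable martingale whose law does
not depend on the choice of $(T_m)$, see \cite[Lemma 5.10]{J08}. Next, for $g$
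continuous with polynomial growth, let $\cW(g)$ be continuous processes which,
given $\f$, are jointly centered Gaussian with independent increments, are
independent of $(R_m)$, and satisfy
$$\E\big(\cW(g_1)_t\cW(g_2)_t\mid\f\big)=\int_0^t\big(\rho_{\si_u}(g_1g_2)
-\rho_{\si_u}(g_1)\rho_{\si_u}(g_2)\big)du .$$
The normalization and the limit for the power $r$ are
$$a_n(r)=\De_n^{(r\wedge2-1)/2},\qquad
Y(r)=1_{\{r\le2\}}\cW(h_r)+1_{\{r\ge2\}}Z(h_r').$$

\begin{theo}\label{T1} Let $r>0$. Assume (A-$r$), and that $F_t(\phi_{q(r)})$
is locally bounded. Then
$$\frac1{a_n(r)}\Big(V^n(h_r)-m_r\De_n^{r/2-1}\int_0^\cdot\si_u^r\,du
-1_{\{r\ge1\}}\,h_r\star\mu\Big)^{(n)}\ \tols\ Y(r).$$
\end{theo}

For more active jumps we replace the normal law in the centering by an
infinitely divisible one. For $a\ge0$ and a L\'evy measure $G$ with bounded
support, let $\Pi_n^{a,G}$ be the law with characteristic function
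$$y\mapsto\exp\Big(\De_n\Big(-\frac{ay^2}2+\int(e^{iyx}-1-iyx)\,G(dx)\Big)\Big).$$
Under (G-$q(r)$) we put $\Sigma(r)=0$ if $r<1$. If $r\ge1$ we put
\begin{equation}\label{Sig}
\Sigma(r)_t=\lim_{\eta\to0}\Big(\sum_{u\le t}|\De X_u|^r1_{\{|\De X_u|>\eta\}}
-\int_0^t\!\!\int_{\{|x|>\eta\}}|x|^rG_u(dx)\,du\Big).
\end{equation}
This limit exists in the u.c.p.\ sense, see (\ref{Sig2}) below.

\begin{theo}\label{T2} Let $r>0$, and assume (A-$r$) and (G-$q(r)$).

(i) We have
$$\frac1{a_n(r)}\Big(V^n(h_r)-\frac1{\De_n}\int_0^\cdot\Pi_n^{c_u,G_u}(h_r)\,du
-\Sigma(r)\Big)^{(n)}\ \tols\ Y(r).$$

(ii) Let $r<1$, let $g$ be even with $|g(x)-g(y)|\le K|x-y|^r$, and put
$g_n(x)=g(x/\sqrt{\De_n})$. Then
$$\sqrt{\De_n}\,\Big(V^n(g_n)-\frac1{\De_n}\int_0^\cdot
\Pi_n^{c_u,G_u}(g_n)\,du\Big)^{(n)}\ \tols\ \cW(g).$$

(iii) Any finite number of these convergences hold jointly, for the Skorokhod
topology of vector-valued paths, provided the assumptions of each of them
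hold.
\end{theo}

Theorem \ref{T1} is the case $G=0$ of (i). The next result shows that neither
the index $q(r)$ in Theorem \ref{T1} nor the exponent $s-q$ in (G-$q$) can be
improved. We index by $j$ the objects attached to a process $X^j$.

\begin{theo}\label{T3} Let $q=q(r)<s\le2$ and $0<\vt<s-q$, and let
$\De_n\to0$ be arbitrary. There are two processes $X^1,X^2$ as follows.

(i) They have $b=0$, $c=1$ and jumps bounded by $1$. They satisfy (K) with
$\ga_k=\ga\in L^s\cap L^\infty$, and $F^1,F^2$ are $(s,\vt)$-regular.

(ii) For any measurable maps $\Phi_n$ which assign a c\`adl\`ag path to a
measure on $\R_+\times\R$, there is $j\in\{1,2\}$ such that the sequence
$$\frac1{a_n(r)}\sup_{t\le1}\Big|V^{n,j}(h_r)_t
-1_{\{r\ge1\}}\big(h_r\star(\mu^j-\nu^j)\big)^{(n)}_t-\Phi_n(\nu^j)_t\Big|$$
is not tight.
\end{theo}

\begin{rem}\rm For $r<1$, Theorem \ref{T1} gives the conclusion of
\cite[Theorem 2.10(i)]{J08} under (L-$s$) and (H$'$) for all $s\le1$, with no
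relation between $r$ and $s$. The functions $f$ of that theorem, which equal
$h_r$ near $0$, are covered because $V^n(f-h_r)$ is bounded in probability
and $a_n(r)\to\infty$. Moreover $c$ need not be an It\^o semimartingale, and
$b$ needs no path regularity. For $1<r<2$ we obtain the rate and the limit law
behind the convergence in probability in \cite[Theorem 2.3]{J08}. For $r=2$
and $r>3$ the result is known, see \cite{J08,JP}. We include these powers for
the sake of (iii).\qed
\end{rem}

\begin{rem}\rm Our optimality claims concern the jumps. We do not claim that
the semimartingale property of $c$ is necessary. The example $X_t=t$ shows
that (H$'$) cannot be omitted when $r\le1$.\qed
\end{rem}

\subsection{The truncated variation.}

Here $\De_n=1/n$. Fix $s\in[1,2)$, $\bar b\ge0$ and $\bar c,\bar f>0$. Let
$\cS$ be the class of all semimartingales, on arbitrary filtered spaces, whose
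characteristics are absolutely continuous with
$$|b_t|\le\bar b,\qquad c_t\le\bar c,\qquad F_t(\phi_s)\le\bar f .$$
An estimator is a Borel function $\widetilde C_n$ of $(X_{i/n})_{0\le i\le n}$.
For $n\ge3$ we set
$$u_n=\Big(\frac{\bar c}n\big((2-s)\log n+2\log\log n\big)\Big)^{1/2},\qquad
\widehat C_n=\sum_{i=1}^n(\dd X)^21_{\{|\dd X|\le u_n\}}
-\frac{\bar f}2\,u_n^{2-s}.$$

\begin{theo}\label{T4} As $n\to\infty$,
$$\inf_{\widetilde C_n}\sup_{X\in\cS}\E|\widetilde C_n-C_1|\ \sim\
\sup_{X\in\cS}\E|\widehat C_n-C_1|\ \sim\
\varrho_n:=\frac{\bar f}2\Big(\frac{(2-s)\,\bar c\,\log n}n\Big)^{1-s/2}.$$
Moreover $\liminf_n\inf_{\widetilde C_n}\sup_{X\in\cS}
\PP(|\widetilde C_n-C_1|\ge\varrho_n/2)\ge1/2$.
\end{theo}

\begin{rem}\rm The class of \cite{JR} is defined by
$|b_t|+c_t+F_t(\phi_s)\le A$. It lies between two classes $\cS$, so its minimax
rate is $(\log n/n)^{1-s/2}$. In particular, for $s=1$ no estimator is
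uniformly $\sqrt n$-consistent. To first order, $u_n$ is the threshold which
Figueroa-L\'opez and Mancini \cite{FM} found to be best for a Brownian motion
plus a symmetric stable process.\qed
\end{rem}

\section{Theorems \ref{T1} and \ref{T2}}

We fix $r$ and write $q=q(r)$ and $\ep=\sqrt{\De_n}$. If $r\ge1$ we put
$g=\hat g=h_r$. If $r<1$, then $g$ is as in Theorem \ref{T2}(ii), which allows
$g=h_r$, and $\hat g=0$. When $G=0$ we take $\xi=0$ and $s=2$. Under (A-$r$) we
always have $X^c=\int\si\,dW$ for a Brownian motion $W$.

For $t\in I_i=((i-1)\De_n,i\De_n]$ we put $\ut=(i-1)\De_n$ and, omitting the
index $n$,
$$v_t=\frac{t-\ut}{\De_n},\qquad w_t=\frac{W_t-W_\ut}\ep,\qquad
y_t=\frac{X_t-X_\ut}\ep,\qquad z_t=1+|w_t|+|y_t|.$$
We also put $d_t=\ep^{-1}|c_t-c_\ut|+\ep^{q-s}\|\xi_t-\xi_\ut\|_s$ if $q<2$,
and $d_t=0$ if $q=2$. Constants may depend on a time horizon $T$.

\subsection{Localization, and an auxiliary CLT.}

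\hyp{(S)} We have (A-$r$) and $F=G+F'$, with $G$ the image of Lebesgue
measure by an optional $\xi$. The processes $b$, $c$, $\De X$, $F(\phi_2)$,
$|F'|(\phi_q)$, $\|\xi\|_s$ and $\|\xi\|_\infty$ are bounded. If $r<2$, then
$1/c$ is bounded. If $r\ge2$, then $|\delta|\le\ga$ for some
$\ga\in L^2\cap L^\infty$. If $q<2$, then $c=c_0+A+N$, where $A$ has bounded
total variation and $N$ is a bounded martingale. Finally, for all Borel
$f\ge0$,
\begin{equation}\label{wt}
\E\int_0^Tf(v_t)(1+d_t^2)\,dt\le K\int_0^1f(v)\,dv .
\end{equation}

\begin{lem} It suffices to prove Theorem \ref{T2} under (S).
\end{lem}

\pf Choose $\tau_k\uparrow\infty$ so that (\ref{reg}) holds, the domination in
(K) holds if $r\ge2$, and all the processes which (S) requires to be bounded
are bounded by some $K_k\ge1$ on $[0,\tau_k)$. Replace $c$ after $\tau_k$
(included) by $c_{\tau_k-}$, or by $1$ if $\tau_k=0$. Replace $b$ and $\xi$ by
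$0$ from $\tau_k$ on. Delete the jumps of size larger than $K_k$, and stop the
jump terms of $X$ at $\tau_k$. A bounded semimartingale is special, with
bounded jumps in both terms of its canonical decomposition. So, after
decreasing $\tau_k$, the new $c$ has the required form.

To check (\ref{wt}) when $q<2$, fix $v$ and let $t_i=(i-1+v)\De_n$ for
$i\le1+T/\De_n$. The intervals $((i-1)\De_n,t_i]$ are disjoint, and at most one
contains $\tau_k$. As $s-q\le1$, the new coefficients satisfy
$$\sum_i\E(c_{t_i}-c_{(i-1)\De_n})^2\le K,\qquad
\sum_i\E\|\xi_{t_i}-\xi_{(i-1)\De_n}\|_s^2\le K\De_n^{s-q-1}.$$
Thus $\De_n\sum_i\E(d_{t_i}^2)\le K$, and we integrate against $f(v)\,dv$.

The modification changes neither the processes of Theorem \ref{T2} nor their
limits on $[0,\tau_k)$, and $\tau_k\to\infty$.\qed

\medskip
From now on (S) holds. Changing the meaning of the bounded process $b$, we
write $X=X_0+\int b\,dt+\int\si\,dW+x\star(\mu-\nu)$. The
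Burkholder--Davis--Gundy inequalities give
\begin{equation}\label{mom}
\E|\ep y_t|^m\le K_m\,\ep^{m\wedge2}\quad(m>0),\qquad\E(z_t^2)\le K .
\end{equation}
If $r\ge1$, then $r\ge q$ and $2r\ge2$. So the limit (\ref{Sig}) exists, and in
all cases
\begin{equation}\label{Sig2}
\Sigma(r)=\hat g\star(\mu-\nu)+\int_0^\cdot F'_t(\hat g)\,dt .
\end{equation}

We use one known limit theorem. Put
$$\cW^n(g)_t=\ep\st\big(g(\si_{(i-1)\De_n}\dd W/\ep)
-\rho_{\si_{(i-1)\De_n}}(g)\big).$$
When $r\ge2$ and $\eta\in(0,1)$, let $S_1<S_2<\cdots$ be the jump times of the
Poisson process $1_{\{\ga>\eta\}}\star\umu$. Let
$\widetilde X_t=X_t-\sum_{S_m\le t}\De X_{S_m}$, and let $R^n_m$ be the
increment of $\widetilde X/\ep$ over the interval $I_i$ containing $S_m$.

\begin{lem}[{\cite[Lemmas 5.7 and 5.9]{J08}}]\label{Lclt}
For finitely many even continuous functions $g_j$ of polynomial growth,
$(\cW^n(g_j))_j\tols(\cW(g_j))_j$. If $|\delta|\le\ga\in L^2\cap L^\infty$, this
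holds jointly with the stable convergence of $(R^n_m)_m$ to the variables
$(R_m)_m$ of (\ref{Z}), written with $S_m$ in place of $T_m$.
\end{lem}

\subsection{Estimates for the frozen semigroup.}

Let $\theta=(a,G)$ be a possible value of $\theta_t=(c_t,G_t)$. Let
$\ell_v=\sqrt a\,\beta_v+j_v$, $v\in[0,1]$, be the L\'evy process such that
$\ep\ell_1$ has the law $\Pi_n^{a,G}$. Here $\beta$ is a Brownian motion and $j$
is the compensated jump part. Then $\E(\ell_v)=0$ and $\E(\ell_v^2)\le K$. Set
$$U(v,y)=\E\,g(y+\ell_{1-v}),\qquad\BU(v,y)=\E\,g(y+\sqrt a\,\beta_{1-v}),$$
$$\cR(v,y,x)=U(v,y+x)-U(v,y)-xU'(v,y).$$
Primes on $U$ and $\BU$ are derivatives in $y$. We also set
$$\la(v)=(1-v)^{-(1-r/2)^+},\qquad\chi(x,z)=1\wedge(z/|x|)^\alpha,$$
where $\alpha\in(0,s-1)$ is small and depends only on $r$ and $s$. The weight
$\la\ge1$ is integrable on $(0,1)$ for every $r>0$. This is what allows us to
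handle the singularity of $g$ by sup-norm bounds.

\begin{lem}\label{LU} Let $r\in(0,2)\cup(2,3]$. For $v<1$ and $z\ge1+|y|$ we
have, uniformly in $n$ and $\theta$ and omitting $v$,
\begin{equation}\label{Ua}
|U'(y)|\le K\la^{1/2}z^{(r-1)^+},\qquad|U''(y)|\le K\la z^{(r-2)^+},
\end{equation}
and the same for $\BU$. Moreover
\begin{align}
r<2:\quad&|U(y+x)-U(y)-\hat g(x)|\le K\la^{1/2}z^{(r-1)^+}|x|\,\chi(x,z),
\label{Ub}\\
r>2:\quad&|\cR(y,x)-h_r(x)-yh_r'(x)|\le Kz\,|x|^{r-1}\chi(x,z),\label{Uc}\\
q<2:\quad&|U'(y+x)-U'(y)-1_{\{s\le r\}}h_r'(x)|
\le K\la z^{(r-s)^+}|x|^{s-1}\chi(x,z).\label{Ud}
\end{align}
If $r<2$, $v\le v_0<1$ and $k=1,2$, then
\begin{equation}\label{Ue}
|U^{(k)}(y)-\BU^{(k)}(y')|\le K_{v_0}\big(|y-y'|+\E|j_{1-v}|\big).
\end{equation}
\end{lem}

\pf Let $r<2$. Then $g$ is $r$-H\"older if $r\le1$, and $g'$ is
$(r-1)$-H\"older if $r>1$. The derivatives of the Gaussian kernel have integral
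$0$, and $a\ge1/K$. Hence $|\BU^{(k)}|\le K_k(1-v)^{(r-k)/2}$ for all integers
$k\ge r$. Since $U(v,y)=\E\,\BU(v,y+j_{1-v})$, the same bounds hold for $U$,
and (\ref{Ue}) follows. The other cases of (\ref{Ua}) follow by
differentiating $h_r$ under the expectation, because $\zeta=y+\ell_{1-v}$
satisfies
\begin{equation}\label{zeta}
\E(\zeta)=y,\qquad\E|\zeta|^e\le Kz^e\quad(0\le e\le2).
\end{equation}

Write $m=|x|\wedge|\zeta|$ and $M=|x|\vee|\zeta|$, and for $r>2$ put
$$Q(x,\zeta)=h_r(x+\zeta)-h_r(x)-h_r(\zeta)-xh_r'(\zeta)-\zeta h_r'(x).$$
Expanding around the argument of larger modulus gives
\begin{equation}\label{elem}
\begin{array}{rll}
|h_r(x+\zeta)-h_r(x)-h_r(\zeta)|&\le KmM^{r-1}&(r\ge1),\\[1mm]
|h_r'(x+\zeta)-h_r'(x)-h_r'(\zeta)|&\le Km^{(r-1)\wedge1}M^{(r-2)^+}&(r>1),\\[1mm]
|Q(x,\zeta)|&\le K(m^2M^{r-2}+m^{r-1}M)\quad&(r>2).
\end{array}
\end{equation}

If $r<1$, the left side of (\ref{Ub}) is at most
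$K((\la^{1/2}|x|)\wedge|x|^r)$, which suffices. The first bound in
(\ref{elem}) for $1\le r<2$, and the third one for $2<r\le3$, are at most
$K(|x||\zeta|^{r-1}\wedge|\zeta||x|^{r-1})$. By (\ref{zeta}) the expectation of
this is at most $K(|x|z^{r-1}\wedge z|x|^{r-1})$. This gives (\ref{Ub}) and
(\ref{Uc}) when $\alpha\le|r-2|$.

In the same way, the left side of (\ref{Ud}) is at most $K$ times
$$\begin{array}{ll}
\la\,(|x|\wedge|x|^{(r-1)^+})&\text{if }r<s,\\
(|x|\wedge z)^{r-1}&\text{if }s\le r<2,\\
|x|z^{r-2}\wedge z|x|^{r-2}&\text{if }2<r<3.
\end{array}$$
The first line uses (\ref{Ua}), and the H\"older property of $g'$ if $r>1$.
Now (\ref{Ud}) follows, provided $\alpha\le s-r\vee1$ in the first case and
$\alpha\le s-q$ in the other two.\qed

\medskip
For these values of $r$, the function $U$ is continuous on $[0,1]\times\R$ and
$C^{1,2}$ on $[0,1)\times\R$, where it solves
\begin{equation}\label{back}
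\partial_vU+\frac a2\,U''+\De_n\int\cR(v,y,x/\ep)\,G(dx)=0 .
\end{equation}
This is Dynkin's formula, applied to $g$ if $r>2$, and to the smooth function
$U(v_0,\cdot)$ with $v<v_0<1$ if $r<2$.

We write $U_t$, $\BU_t$ and $\cR_t$ for the functions associated with the
{\em frozen} value $\theta=\theta_\ut$. They are $\f_\ut$-measurable.

\subsection{Negligible terms.}

A sequence of processes $H=H^n$ is called {\em null} if
$\int_0^T\E(|H_t|\wedge1)\,dt\to0$ for all $T$. It is called {\em negligible} if
$\int_0^T\E|H_t|\,dt\to0$ for all $T$.

We need a L\'evy counterpart of $(v_t,w_t,y_t,z_t)$. Conditionally on $\f$, let
$\ell=\si_t\beta+j$ be the process associated with the {\em current} value
$\theta_t$, and let $v_t^\circ$ be uniform on $(0,1)$ and independent of
$(\beta,j)$. Put $w_t^\circ=\beta_{v_t^\circ}$, $y_t^\circ=\ell_{v_t^\circ}$ and
$z_t^\circ=1+|w_t^\circ|+|y_t^\circ|$. Only their law for each fixed $t$
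matters. We write $\E^\circ$ for the conditional expectation given $\f$.

\begin{lem}\label{Lnull} The following statements hold for
$(v_t,w_t,y_t,z_t)$, and also for $(v_t^\circ,w_t^\circ,y_t^\circ,z_t^\circ)$.

(i) Let $H$ be null, with $|H_t|\le Kz_t^e$. If $0\le e<2$, then
$\la(v_t)H_t$ is negligible. If $0\le e<1$, so is $\la(v_t)d_tH_t$.

(ii) Let $\pi_t$ be a kernel on $\R\setminus\{0\}$ with bounded mass, not
depending on $n$, and let $\bar\xi_t=|\xi_t|+|\xi_\ut|$. The following are
null:
$$\int\chi(x,\ep z_t)\,\pi_t(dx),\qquad\|\bar\xi_t\wedge\ep z_t\|_s,\qquad
y_t-\si_\ut w_t .$$

(iii) If $r<2$ and $k=1,2$, then
$U_t^{(k)}(v_t,y_t)-\BU_t^{(k)}(v_t,\si_\ut w_t)$ is null.
\end{lem}

\pf Both versions satisfy (\ref{wt}) and $\E(z_t^2\mid v_t)\le K$.

(i) The set where $\la(v_t)>L$ or $z_t>L$ contributes at most
$K\int\la1_{\{\la>L\}}dv+KL^{e-2}$ to $\E\int_0^T\la(v_t)|H_t|dt$. On its
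complement we use bounded convergence. The second claim follows from the first
one for $H^2$, from (\ref{wt}), and from the Cauchy--Schwarz inequality.

(ii) The process $\ep z_t$ is null, and so is $\|\xi_t-\xi_\ut\|_s$ by
(\ref{wt}). For each $(\omega,t)$, both $\int\chi(x,\eta)\pi_t(dx)$ and
$\||\xi_t|\wedge\eta\|_s$ decrease to $0$ with $\eta$. This gives the first two
claims.

In $y_t-\si_\ut w_t$ the drift contributes $O(\ep)$. Since $\si$ is c\`adl\`ag
and bounded,
\begin{equation}\label{cont}
\int_0^T\E\Big(\frac1\ep\int_\ut^t(\si_u-\si_\ut)\,dW_u\Big)^2dt
\le\E\int_0^T(\si_t-\si_\ut)^2dt\to0 .
\end{equation}
For the compensated jumps of size at most $\sqrt\ep$, the same integral is
bounded by $\E\int_0^TF_t(h_21_{\{|x|\le\sqrt\ep\}})\,dt$, which tends to $0$.
The larger compensated jumps contribute at most
$2\ep\sup F_t(h_11_{\{|x|>\sqrt\ep\}})\le K\sqrt\ep$ in $L^1$.

The same splitting shows that, when $G$ is the image of Lebesgue measure by
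$\xi$,
\begin{equation}\label{jsmall}
\sup_v\E|j_v|\le\||\xi|\wedge\sqrt\ep\,\|_s^{s/2}+K\sqrt\ep .
\end{equation}
The right side is null for $\xi=\xi_t$ and for $\xi=\xi_\ut$. The first choice
shows that $y_t^\circ-\si_\ut w_t^\circ$ is null.

(iii) On $\{v_t\le v_0\}$ we use (\ref{Ue}), part (ii), and (\ref{jsmall}) with
$\xi=\xi_\ut$. The complement has $\PP\otimes dt$-measure at most
$K(1-v_0)$.\qed

\medskip
Two terms will not be negligible. They disappear by symmetry.

\begin{lem}\label{Lpar} Let $\vp(v,a,w)$ be a Borel function, and put
$\vp_t=\vp(v_t,c_\ut,w_t)$.

(i) If $\vp$ is odd in $w$ and $|\vp|\le K\la(v)(1+|w|)$, then
$\int_0^\cdot H_t\vp_t\,dt\toucp0$ for any bounded measurable process $H$ not
depending on $n$.

(ii) If $q<2$, $\vp$ is even in $w$ and $|\vp|\le K\la(v)$, then
$$\Big(\frac1\ep\int_0^\cdot(c_t-c_\ut)\vp_t\,dt\Big)^{(n)}\toucp0 .$$
\end{lem}

\pf Replacing $\vp$ by $(-L)\vee\vp\wedge L$ preserves its parity. By
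(\ref{wt}), the resulting error is small in $L^1$, uniformly in $n$, when $L$
is large. So we may assume that $\vp$ is bounded.

(i) The variables $\int_{I_i}\vp_t\,dt$ are martingale differences bounded by
$K\De_n$. This proves the claim when $H$ is a bounded random variable times
the indicator of an interval. Such processes span a dense subspace of
$L^1(\PP\otimes dt)$.

(ii) Recall that $c=c_0+A+N$. The contribution of $A$ is at most $K\ep$ times
its total variation. For a square-integrable martingale $M$ with $M_0=0$, put
$\zeta_i(M)=\ep^{-1}\int_{I_i}(M_t-M_\ut)\vp_t\,dt$. Then
$\E(\zeta_i(M)^2)\le K\De_n\E((\dd M)^2)$. Therefore
\begin{equation}\label{zM}
\sum_i\E(\zeta_i(M)^2)\to0,\qquad
\sum_{i\le T/\De_n}\E|\zeta_i(M)|\le K\,(\E M_\infty^2)^{1/2}.
\end{equation}
Write $N=\int H\,dW+N'$, with $N'$ orthogonal to $W$. By the second part of
(\ref{zM}), we may assume that $H$ is bounded, predictable, and piecewise
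constant on a fixed finite partition of $\R_+$.

The variable $\vp_t-\E(\vp_t\mid\f_\ut)$ is a stochastic integral with respect
to $W$ over $(\ut,t]$. So the $\zeta_i(N')$ are martingale differences. Except
for a bounded number of indices $i$, we have
$\zeta_i(\int H\,dW)=H_{i\De_n}\int_{I_i}w_t\vp_t\,dt$, where $H_{i\De_n}$ is
$\f_{(i-1)\De_n}$-measurable. These are martingale differences too, since
$w\vp$ is odd in $w$. The first part of (\ref{zM}) now controls both the
martingale sums and the exceptional terms.\qed

\subsection{The basic decomposition.}

Put $p=1\vee(r-1)$, so that $a_n(r)=\ep^{r-p}$. The process in Theorem
\ref{T2}(i) or (ii) is
$$Y^n_t=\ep^p\st\Big(g(\dd X/\ep)-\frac1{\De_n}\int_{I_i}
\Pi_n^{c_u,G_u}\big(g(\cdot/\ep)\big)\,du-\ep^{-r}\dd\Sigma(r)\Big).$$
When $r=2$ or $r>3$ we have $G=0$. In these two cases we {\em define}
$U_t(v,y)=h_r(y)$, and $\cR_t$ accordingly. For all $r$ we set
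\begin{align*}
k_t(x)&=\ep^p\big(U_t(v_t,y_{t-}+x/\ep)-U_t(v_t,y_{t-})-\hat g(x/\ep)\big),\\
M^n&=\ep^{p-1}\int_0^\cdot U_t'(v_t,y_t)\,\si_t\,dW_t+k\star(\mu-\nu),\\
\Lambda_t&=\ep^{p-1}b_tU_t'(v_t,y_t)
+\ep^p\int\big(\cR_t(v_t,y_t,x/\ep)-\hat g(x/\ep)\big)F'_t(dx).
\end{align*}

\begin{lem}\label{Ldrift} We have $Y^n-(M^n)^{(n)}\toucp0$.
\end{lem}

\pf In Steps 1--4 we suppose that $r\in(0,2)\cup(2,3]$, so that $p=q$.

\step1 Put $\Gamma_t=\Gamma_t^1+\Gamma_t^2$, where
\begin{align*}
\Gamma_t^1(v,y)&=\tfrac12\,\ep^{q-2}(c_t-c_\ut)\,U_t''(v,y),\\
\Gamma_t^2(v,y)&=\ep^q\int\big(\cR_t(v,y,x/\ep)
-1_{\{s\le r\}}h_r(x/\ep)\big)(G_t-G_\ut)(dx).
\end{align*}
We claim that
\begin{equation}\label{dec}
Y^n=\Big(M^n+\int_0^\cdot\big(\Lambda_t+\Gamma_t(v_t,y_t)
-\E^\circ\Gamma_t(v_t^\circ,y_t^\circ)\big)dt\Big)^{(n)}.
\end{equation}
The term with $h_r$ in $\Gamma^2$ does not depend on $(v,y)$. It cancels in
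(\ref{dec}), so we ignore it in this step.

Apply It\^o's formula to $\ep^qU_t(v_t,y_t)$ on $I_i$, using (\ref{back}) and
$F_t-G_\ut=F'_t+(G_t-G_\ut)$. We may go up to the right endpoint, because
$\la$ is integrable, (\ref{Ua}) holds, and $X$ a.s.\ does not jump there. With
(\ref{Sig2}) this gives
$$\ep^q\big(g(\dd X/\ep)-U_{i\De_n}(0,0)-\ep^{-r}\dd\Sigma(r)\big)
=\dd M^n+\int_{I_i}\big(\Lambda_t+\Gamma_t(v_t,y_t)\big)dt .$$
Next fix $t\in I_i$, so that $U_t=U_{i\De_n}$. Apply It\^o's formula to
$v\mapsto U_t(v,\ell_v)$, with $\ell$ associated with $\theta_t$, and take the
expectation given $\f$. We get
$$\frac{\ep^q}{\De_n}\Big(\Pi_n^{c_t,G_t}\big(g(\cdot/\ep)\big)-U_t(0,0)\Big)
=\E^\circ\Gamma_t(v_t^\circ,y_t^\circ).$$
These two identities give (\ref{dec}).

\step2 We treat $\Gamma^2$, which vanishes if $q=2$. Write the integrals with
respect to $G_t$ and $G_\ut$ through $\xi_t$ and $\xi_\ut$, and apply the mean
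value theorem with (\ref{Ud}). The function
$|x|^{s-1}\chi(x,z)=|x|^{s-1-\alpha}(|x|\wedge z)^\alpha$ increases with $|x|$.
Hence, with $e=(r-s)^+$ and by H\"older's inequality,
\begin{align*}
|\Gamma_t^2(v_t,y_t)|&\le K\la(v_t)z_t^e\,\ep^{q-s}\int|\xi_t-\xi_\ut|\,
\bar\xi_t^{\,s-1-\alpha}(\bar\xi_t\wedge\ep z_t)^\alpha\,dx\\
&\le K\la(v_t)\,d_t\,z_t^e\,\|\bar\xi_t\wedge\ep z_t\|_s^\alpha .
\end{align*}
We have $e<1$ because $s>q$. So this is negligible by Lemma \ref{Lnull}. The
same argument applies to $\Gamma_t^2(v_t^\circ,y_t^\circ)$.

\step3 We treat $\Gamma^1$. If $2<r<3$, then
$|\Gamma_t^1(v_t,y_t)|\le Kd_t(\ep z_t)^{r-2}$. If $r=3$, it is at most
$K|c_t-c_\ut|z_t$. Both bounds are negligible, in both versions.

If $r<2$, then (\ref{Ua}) and Lemma \ref{Lnull} allow us to replace
$U_t''(v_t,y_t)$ by $\BU_t''(v_t,\si_\ut w_t)$, in both versions, with a
negligible error. What remains in (\ref{dec}) is
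$\frac1{2\ep}(c_t-c_\ut)\vp_t$, where
$$\vp_t=\BU_t''(v_t,\si_\ut w_t)
-\E^\circ\BU_t''(v_t^\circ,\si_\ut w_t^\circ).$$
This is a function of $(v_t,c_\ut,w_t)$. It is bounded by $K\la(v_t)$, and it
is even in $w_t$ because $g$ is even. So Lemma \ref{Lpar}(ii) applies.

\step4 We treat $\Lambda$. If $r<2$, then for a.e.\ $t$
$$\Lambda_t=\Big(b_t-\int xF'_t(dx)\Big)U_t'(v_t,y_t)+F'_t(k_t).$$
By (\ref{Ub}) the last term is at most
$K\la(v_t)z_t\int\chi(x,\ep z_t)|x|\,|F'_t|(dx)$, so it is negligible. In the
first term we may replace $U_t'(v_t,y_t)$ by $\BU_t'(v_t,\si_\ut w_t)$, by
Lemma \ref{Lnull}. This is odd in $w_t$, so Lemma \ref{Lpar}(i) applies.

If $2<r\le3$, then (\ref{Ua}) and (\ref{Uc}) give
$$|\Lambda_t-y_tF'_t(h_r')|\le K\ep^{r-2}z_t^{r-1}
+Kz_t\int\chi(x,\ep z_t)\,|x|^q\,|F'_t|(dx),$$
which is negligible. The process $F'_t(h_r')$ is bounded, and
$y_t-\si_\ut w_t$ is negligible. So Lemma \ref{Lpar}(i) applies again.

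\step5 Let $r=2$ or $r>3$. It\^o's formula for $h_r$ gives (\ref{dec}) with the
integrand
$$\Lambda_t+\ep^{p-2}\big(\tfrac12c_th_r''(y_t)-m_r\si_t^r\big).$$
If $r=2$, this equals $2b_ty_t$. If $r>3$, then (\ref{elem}) gives
$|Q(x,\zeta)|\le Kx^2(|\zeta|^{2\wedge(r-2)}+|\zeta|^{r-2})$ for bounded $x$. So
the integrand differs from $y_tF_t(h_r')$ by at most
$$K\ep^{r-3}+K\ep^{-1}\big(|\ep y_t|^{2\wedge(r-2)}+|\ep y_t|^{r-1}\big),$$
which is negligible by (\ref{mom}). In both cases we conclude as at the end of
Step 4.\qed

\subsection{Proof of Theorem \ref{T2}.}

\step1 Let $r<2$. By It\^o's formula,
$\cW^n(g)=\big(\int_0^\cdot\BU_t'(v_t,\si_\ut w_t)\si_\ut\,dW_t\big)^{(n)}$. The
difference between $M^n$ and this stochastic integral has a predictable bracket
with density
$$\big(U_t'(v_t,y_t)\si_t-\BU_t'(v_t,\si_\ut w_t)\si_\ut\big)^2+F_t(k_t^2).$$
By (\ref{Ub}),
$F_t(k_t^2)\le K\la(v_t)z_t^{2(r-1)^+}\int\chi(x,\ep z_t)\,x^2F_t(dx)$. By
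(\ref{Ua}) and Lemma \ref{Lnull}, the density is therefore $\la(v_t)$ times a
null process bounded by $Kz_t^{2(r-1)^+}$. Since $2(r-1)^+<2$, it is
negligible. Doob's inequality and Lemma \ref{Ldrift} give
\begin{equation}\label{exp1}
Y^n-\cW^n(g)\toucp0 .
\end{equation}

\step2 Let $r\ge2$. Fix $\eta\in(0,1)$, recall the notation before Lemma
\ref{Lclt}, and put $\bar\ga(\eta)=\int_{\{\ga\le\eta\}}\ga(x)^2dx$. Let $O_t$ be
the indicator of the event that no $S_m$ lies in $(\ut,t)$. It is predictable.
Define the martingale
\begin{align*}
\widetilde M^n={}&\int_0^\cdot O_t\big(\ep^{r-2}U_t'(v_t,y_t)\si_t
-1_{\{r=2\}}2c_\ut w_t\big)dW_t\\
&+\big(O\,1_{\{\ga\le\eta\}}\,k(\delta)\big)\star(\umu-\unu).
\end{align*}
We claim that, with $K$ independent of $\eta$,
\begin{equation}\label{Mt}
\limsup_n\E\langle\widetilde M^n,\widetilde M^n\rangle_T\le K\bar\ga(\eta).
\end{equation}
By (\ref{elem}) and (\ref{zeta}) we have
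$|k_t(x)|\le K|x|(z_{t-}+\ep^{r-2}z_{t-}^{r-1})$ for bounded $x$. The last factor
is bounded in $L^2$ by (\ref{mom}). This settles the jump part.

For the Brownian part, note that on $\{O_t=1\}$ we have
$y_{t-}=\tilde y_{t-}$, where
$\tilde y_t=(\widetilde X_t-\widetilde X_\ut)/\ep$. The process $\widetilde X$
has a drift bounded by some $K_\eta$, the continuous martingale part $X^c$, and
the jump part $(\delta1_{\{\ga\le\eta\}})\star(\umu-\unu)$. If $r>2$, the
Burkholder--Davis--Gundy inequalities give
$$\ep^{2r-4}\,\E(1+|\tilde y_t|)^{2r-2}\le K_\eta\ep^{2r-4}+K\bar\ga(\eta).$$
If $r=2$, then (\ref{cont}) gives
$\limsup_n\E\int_0^T(\tilde y_t\si_t-c_\ut w_t)^2dt\le K\bar\ga(\eta)$. This
proves (\ref{Mt}).

\step3 If $I_i$ contains no $S_m$, then
$\dd M^n=\dd\widetilde M^n+1_{\{r=2\}}\dd\cW^n(h_2)$. With probability tending
to $1$, no interval $I_i\subset[0,T]$ contains two of the $S_m$. Consider the
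interval $I_i$ which contains a given $S_m\le T$.

First, $\dd\widetilde M^n=\widetilde M^n_{S_m-}-\widetilde M^n_{(i-1)\De_n}$. By
the compensation formula, the expected sum over $S_m\le T$ of the squares of
these differences is at most
$$K_\eta\int_0^T\E(\widetilde M^n_t-\widetilde M^n_\ut)^2dt
\le K_\eta\De_n\,\E\langle\widetilde M^n,\widetilde M^n\rangle_T\to0 .$$
Second, $\dd\cW^n(h_2)\to0$ in probability, because $\cW(h_2)$ is continuous.

Third, we compute $\dd Y^n$ from its definition. We have
$\Pi_n^{c_t,G_t}(h_r)\le K\De_n$ and $G_t(h_r)\le K$. The jumps in $I_i$ other
than the one at $S_m$ contribute at most
$K\dd((\ga^21_{\{\ga\le\eta\}})\star\umu)$ to $\dd\Sigma(r)$. This has mean
$O(\De_n)$, since the restriction of $\umu$ to $\{\ga\le\eta\}$ is independent
of $S_m$. As $R^n_m$ is tight,
$$\dd Y^n=\frac{h_r(\De X_{S_m}+\ep R^n_m)-h_r(\De X_{S_m})}\ep+O_P(\ep)
=h_r'(\De X_{S_m})R^n_m+o_P(1).$$
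Together with Lemma \ref{Ldrift}, these facts give
\begin{equation}\label{exp2}
Y^n_t-1_{\{r=2\}}\cW^n(h_2)_t-\sum_{S_m\le\De_n[t/\De_n]}h_r'(\De X_{S_m})R^n_m
-(\widetilde M^n)^{(n)}_t\ \toucp\ 0 .
\end{equation}

\step4 Take finitely many components. Replace each of them by its main term,
which is $\cW^n(g)$ in (\ref{exp1}), and the sum of the second and third terms
in (\ref{exp2}). The sums over $m$ jump at the same times in all components,
and the limits $\cW(g)$ are continuous. So, by Lemma \ref{Lclt}, the resulting
vector converges stably in law. Its limit is the announced one, except that the
sums $Z(h_r')$ run over the times $S_m$ only.

As $\eta\to0$ these sums converge u.c.p.\ to $Z(h_r')$, by Doob's inequality
given $\f$. By (\ref{Mt}), the terms $\widetilde M^n$ vanish when $n\to\infty$
and then $\eta\to0$. This proves Theorem \ref{T2}, and with it Theorem
\ref{T1}.\qed

\section{Theorem \ref{T3}}

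In $X^1$ the jump sizes react to the Brownian increment since the last
observation. In $X^2$ they react in the same way to an independent Brownian
motion. Jumps which react to the path within a sampling interval are also used
in \cite{Liu}, for lower bounds in models depending on $n$.

\step1 Let $\beta^1,\beta^2$ be independent Brownian motions, and put
$$\BU(v,y)=\E|y+\beta^1_{1-v}|^r,\qquad
D(v,y)=\tfrac12\big(\BU'(v,y+1)-\BU'(v,y-1)\big).$$
For $v<1$ we have $D(v,0)=\BU'(v,1)\in(0,\infty)$. As $y\to\infty$, $D(v,y)$
tends to $0$ if $r<2$, and to $\infty$ if $r>2$. So $D(v,\cdot)$ is not
constant, and
$$\{(v,y)\in(0,1)\times\R:\ D(v,y)>\E D(v,\beta^1_v)\}$$
is a nonempty open set. Choose a nonzero Lipschitz function $\vp$ with values
in $[0,1]$ and compact support in this set. Then
\begin{equation}\label{kap}
\kappa:=\int_0^1\E\Big(\big(\vp(v,\beta^1_v)-\vp(v,\beta^2_v)\big)
D(v,\beta^1_v)\Big)dv>0 .
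\end{equation}

\step2 Fix $s'\in(q+\vt,s)$. Choose a subsequence such that
$\ep_k:=\sqrt{\De_{n_k}}\le2^{-k^2}$. Let $\psi:\R\to[0,1]$ be Lipschitz, equal
to $0$ outside $(1,2)$ and to $1$ on $[4/3,5/3]$. Take independent Brownian
motions $W^1,W^2$ and an independent Poisson measure $\umu$. Let $v^k_t$ and
$w^{j,k}_t$ be the variables $v_t$ and $w_t$ of Section 3, for the step
$\De_{n_k}$ and for $W^j$. Define $X^j=W^1+\xi^j\star(\umu-\unu)$, where
$$\xi^j_t(x)=\sum_{k\ge1}\ep_k\,\psi(2^kt)\,
\big(1+\ep_k^\vt\vp(v^k_t,w^{j,k}_t)\big)\,{\rm sign}(x)\,
1_{\{2|x|\le\ep_k^{-s'}\}}.$$

At most one summand is nonzero at each $t$. So
$|\xi^j_t(x)|\le\ga(x):=1\wedge2|x|^{-1/s'}$, and $\ga\in L^s$. Since $\vp$ is
Lipschitz and vanishes near $v=0$ and $v=1$, and since $\vt<1$,
$$\E\big(\vp(v^k_t,w^{j,k}_t)-\vp(v^k_u,w^{j,k}_u)\big)^2
\le K\Big(1\wedge\frac{|t-u|}{\ep_k^2}\Big)\le K\ep_k^{-2\vt}|t-u|^\vt .$$
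Hence, for $|t-u|\le1$,
$$\big(\E\|\xi^j_t-\xi^j_u\|_s^2\big)^{1/2}
\le K|t-u|^{\vt/2}\sum_k2^k\ep_k^{1-s'/s}\le K|t-u|^{\vt/2}.$$
This proves (i). Note that $\nu^1$ and $\nu^2$ have the same law.

\step3 Let $J_k$ be the union of the sampling intervals of step $\De_{n_k}$
contained in $2^{-k}[4/3,5/3]$. Their number is $N_k\sim2^{-k}/(3\ep_k^2)$. The
increments of $X^j/\ep_k$ over them are i.i.d., with the law of
$$\zeta^j=\beta^1_1+\sum_{l=1}^Ne_l\big(1+\ep_k^\vt\vp(V_l,\beta^j_{V_l})\big).$$
Here $N$ is Poisson with mean $p_k=\ep_k^{2-s'}\to0$, the $V_l$ are uniform on
$(0,1)$, and the $e_l$ are symmetric signs. They are all independent, and
independent of $(\beta^1,\beta^2)$.

We compare $\E|\zeta^1|^r$ and $\E|\zeta^2|^r$ given $N$. They agree if $N=0$.
If $N=m\ge1$, let $V^*=\max_lV_l$. Integrating out the increment of $\beta^1$
after $V^*$ replaces $|\zeta^j|^r$ by
$\BU(V^*,\zeta^j-\beta^1_1+\beta^1_{V^*})$. We have
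$|\zeta^1-\zeta^2|\le m\ep_k^\vt$, the density of $V^*$ is at most $m$, and
$|\BU'(v,y)|\le K(1-v)^{-1/2}(1+|y|)^2$ by (\ref{Ua}). So the difference is at
most $Km^4\ep_k^\vt$. If $m=1$, a first order expansion shows that it equals
$\ep_k^\vt(\kappa+o(1))$. Therefore
$$\E|\zeta^1|^r-\E|\zeta^2|^r\sim\kappa\,p_k\,\ep_k^\vt .$$

\step4 Let $\Xi^j_k$ be the increment over $J_k$ of
$V^{n_k,j}(h_r)-1_{\{r\ge1\}}h_r\star(\mu^j-\nu^j)$. Recall that
$a_{n_k}(r)=\ep_k^{r-q}$. The variance of $\Xi^j_k$ is at most
$KN_k\ep_k^{2r}\le Ka_{n_k}(r)^2$, because $q\ge1$. By Step 3,
\begin{equation}\label{gap}
\frac{\E(\Xi^1_k)-\E(\Xi^2_k)}{a_{n_k}(r)}
\sim\frac\kappa3\,2^{-k}\ep_k^{q+\vt-s'}\to\infty .
\end{equation}
Suppose that both sequences in (ii) are tight. Then the increment of
$\Phi_{n_k}(\nu^j)$ over $J_k$ is $\E(\Xi^j_k)+O_P(a_{n_k}(r))$ for $j=1,2$.
These two increments have the same law, which contradicts (\ref{gap}).\qed

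\section{Theorem \ref{T4}}

We write $\ep=n^{-1/2}$ and $e_n=\ep^{2-s}$. Then $\ep\le e_n=o(\varrho_n)$ and
$\bar fu_n^{2-s}\sim2\varrho_n$. Constants are uniform over $\cS$, and $n$ is
large.

\subsection{The upper bound.}

Let $X'=X-(x1_{\{|x|>\ep\}})\star\mu$ and $\alpha_i=\dd X'$. Let $N_i$ be the
number of jumps of size larger than $\ep$ in $I_i$. The drift of $X'$ is bounded
by $K\ep^{1-s}$, and
\begin{equation}\label{Fb}
F_t(h_21_{\{|x|\le\ep\}})\le\bar fe_n,\qquad\De_nF_t(|x|>\ep)\le\bar fe_n .
\end{equation}
In particular $\E((X'_{S'}-X'_S)^2\mid\f_S)\le K\De_n$ for stopping times
$S\le S'\le S+\De_n$.

\begin{lem}\label{Lup} Each of the following variables has expectation at most
$Ke_n$:
$$\Big|\sum_i\alpha_i^2-C_1\Big|,\qquad\sum_i\alpha_i^21_{\{|\alpha_i|>u_n\}},
\qquad\sum_i\alpha_i^2N_i,$$
$$u_n^2\sum_i1_{\{N_i\ge2\}},\qquad\big|(x^2\wedge u_n^2)\star(\mu-\nu)_1\big| .$$
\end{lem}

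\pf By It\^o's formula,
$$\sum_i\alpha_i^2-C_1=2\int_0^1(X'_{t-}-X'_\ut)\,dX'_t
+(x^21_{\{|x|\le\ep\}})\star\mu_1 .$$
The martingale part of the integral is $O(\ep)$ in $L^2$. Its drift part is
$O(\ep\cdot\ep^{1-s})$ in $L^1$. The last term is covered by (\ref{Fb}).

For the second variable, put $h=u_n/\ep$ and $\theta=h/\bar c$. We have
$e^{\theta y}-1-\theta y\le y^2e^\theta$ for $|y|\le1$. So the exponential
supermartingale of $X'$ and (\ref{Fb}) give
$$\E\,e^{\pm\theta\alpha_i/\ep}\le\exp\big(\theta^2\bar c/2+Ke_ne^\theta\big)
\le Ke^{h^2/2\bar c},$$
because $\theta=O(\sqrt{\log n})$. The function $y^2e^{-\theta y}$ decreases on
$[h,\infty)$. Hence
$\E(\alpha_i^21_{\{|\alpha_i|>u_n\}})\le K\De_nh^2e^{-h^2/2\bar c}$. This is at
most $K\De_ne_n$, since $e^{-h^2/2\bar c}=e_n/\log n$.

At each time $t$ counted by $N_i$ the process $X'$ does not jump, so
$\alpha_i^2\le2(X'_{t-}-X'_\ut)^2+2(X'_{i\De_n}-X'_t)^2$. We apply the
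compensation formula to the first term, and condition at the jump time in the
second. This gives $\E(\alpha_i^2N_i)\le K\De_ne_n$.

By (\ref{Fb}) we have $\PP(N_i\ge2)\le Ke_n^2$, and $nu_n^2e_n\to0$. Finally,
$x^2\wedge u_n^2\le u_n^{2-s}\phi_s(x)$. So the last variable has second moment
at most $\bar fu_n^{4-s}=o(e_n^2)$.\qed

\medskip
Fix $\eta\in(0,1)$, and put
$\zeta_i=(\dd X)^21_{\{|\dd X|\le u_n\}}-\alpha_i^2$. If $N_i=0$, then
$\zeta_i=-\alpha_i^21_{\{|\alpha_i|>u_n\}}$. If $N_i\ge1$, then
$-\alpha_i^2\le\zeta_i\le u_n^2$. If $N_i=1$ and the jump is $x$, then also
$$\zeta_i\le(|\alpha_i|+|x|\wedge u_n)^2-\alpha_i^2
\le(1+\eta)(x^2\wedge u_n^2)+\alpha_i^2/\eta .$$
Since $(x^2\wedge u_n^2)\star\nu_1\le\bar fu_n^{2-s}$, Lemma \ref{Lup} gives a
variable $H_n\ge0$ with $\E(H_n)\le Ke_n/\eta$ such that
$$-H_n\le\sum_i(\dd X)^21_{\{|\dd X|\le u_n\}}-C_1
\le(1+\eta)\bar fu_n^{2-s}+H_n .$$
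Thus $\E|\widehat C_n-C_1|\le(\frac12+\eta)\bar fu_n^{2-s}+Ke_n/\eta$. As $\eta$
is arbitrary, $\sup_\cS\E|\widehat C_n-C_1|\le(1+o(1))\varrho_n$.

\subsection{The lower bound.}

We build two members of $\cS$ whose observations have the same law. This is
also the scheme of \cite{Liu}, where jumps imitate a constant increase of the
variance. Here the roles are exchanged: a random volatility imitates jumps of
size $\sqrt{\log n/n}$. The tool is Bass's solution of the Skorokhod embedding
problem \cite{Bass}. Below, $\vp$ and $\Phi$ are the standard normal density
and distribution function, and $\beta$ is a Brownian motion.

\begin{lem}\label{LBass} Let $f$ be an even probability density with
$e^{-\eta}\le f/\vp\le e^\eta$. There is a martingale
$M_v=\int_0^vH_u\,d\beta_u$ with $|H|\le e^{2\eta}$ such that $M_1$ has the
density $f$.
\end{lem}

\pf Let $\psi$ be the increasing map which sends $\vp$ to $f$. It is odd and
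locally bi-Lipschitz, and $\psi'(x)=\vp(x)/f(\psi(x))$ a.e. The function
$I=\vp\circ\Phi^{-1}$ is concave and increasing on $[0,1/2]$, with $I(0)=0$.
Hence $I(a')\le e^\eta I(a)$ whenever $a,a'\le1/2$ and $a'\le e^\eta a$.

Let $x\le0$ and $y=\psi(x)\le0$. Then
$\Phi(x)=\int_{-\infty}^yf\le e^\eta\Phi(y)$. Therefore
$\vp(x)\le e^\eta\vp(y)\le e^{2\eta}f(y)$. By symmetry, $0\le\psi'\le e^{2\eta}$
a.e.\ on $\R$. It remains to take $M_v=\E(\psi(\beta_1)\mid\beta_u,\,u\le v)$,
for which $H_v=\E(\psi'(\beta_1)\mid\beta_u,\,u\le v)$.\qed

\step1 Fix $a\in(0,\bar c)$, $\vt\in(0,2-s)$ and $L>0$. Put
$$h=\sqrt{\vt\log n},\qquad x_n=h\sqrt{a/n},\qquad
p_n=\frac{\bar f}{n\,x_n^s}\le Kn^{s/2-1}.$$
Let $S$ be the first time at which $p_n\int_0^v1_{\{|\beta_u|\le L\}}du$ exceeds
an independent standard exponential variable. With an independent symmetric
sign $e$, define the martingale
$$M^1_v=\beta_{v\wedge S}+e\,h\,1_{\{S\le v\}},\qquad v\in[0,1].$$

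The variable $M^1_1$ has an even density $f=f_0+f_1$, the two terms coming from
$\{S>1\}$ and $\{S\le1\}$. Since $\PP(S>1\mid\beta)\ge e^{-p_n}$, we have
$e^{-p_n}\vp\le f_0\le\vp$. Given $\beta$, the density of $S$ at $v$ is at most
$p_n1_{\{|\beta_v|\le L\}}$. Hence
$$f_1(y)\le p_n1_{\{|y|\le h+L\}}\int_0^1\frac{dv}{\sqrt{2\pi v}}
\le p_n1_{\{|y|\le h+L\}}.$$
Now $p_n/\vp(h+L)\le n^{(s+\vt-2)/2+o(1)}\to0$. So
$e^{-\eta_n}\le f/\vp\le e^{\eta_n}$ with $\eta_n\to0$. Let $M^2$ be the
continuous martingale which Lemma \ref{LBass} associates with $f$.

\step2 For $j=1,2$, let $X^j$ start from $0$ and evolve on the successive
intervals $I_i$ as independent copies of $\sqrt{a/n}\,M^j_{n(t-\ut)}$. The process
$X^1$ has $b=0$ and $c\le a$. Its jumps are $\pm x_n$, with intensity at most
$np_n$, so $F_t(\phi_s)\le\bar f$. The process $X^2$ is a continuous martingale
with $c\le ae^{4\eta_n}$. Thus both are in $\cS$ for $n$ large, and their
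observations have the same law.

Each $C_1(X^j)$ is an average of $n$ i.i.d.\ variables with values in
$[0,\bar c]$. So it is within $\bar c\,\ep$, in $L^2$, of its mean $\mu_j$. These
means are
$$\mu_1=a\,\E(S\wedge1),\qquad
\mu_2=a\,\E\big((M^2_1)^2\big)=a\,\E\big((M^1_1)^2\big)=\mu_1+ah^2\,\PP(S\le1).$$
We have $\PP(S\le1)\ge p_ne^{-p_n}\PP(|\beta_1|\le L)$ and
$ah^2p_n=\bar fx_n^{2-s}$. Therefore
\begin{equation}\label{low}
\liminf_n\frac{\mu_2-\mu_1}{2\varrho_n}\ge\PP(|\beta_1|\le L)
\Big(\frac{a\vt}{\bar c\,(2-s)}\Big)^{1-s/2}.
\end{equation}
The right side can be made arbitrarily close to $1$.

\step3 Any estimator $\widetilde C_n$ has the same law under $X^1$ and $X^2$,
and $|\widetilde C_n-\mu_1|+|\widetilde C_n-\mu_2|\ge\mu_2-\mu_1$. Hence
$$\max_{j=1,2}\E\big|\widetilde C_n(X^j)-C_1(X^j)\big|
\ge\frac{\mu_2-\mu_1}2-\bar c\,\ep .$$
Also, for at least one $j$, we have
$|\widetilde C_n-\mu_j|\ge(\mu_2-\mu_1)/2$ with probability at least $1/2$. Since
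$\ep=o(\varrho_n)$, both lower bounds of Theorem \ref{T4} follow from
(\ref{low}).\qed

\end{document}
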